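\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MT}{\mathit{MT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{criterion}[lemma]{Criterion}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A short proof of the Galatius--Madsen--Tillmann--Weiss theorem}
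\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galatius, Madsen, Tillmann and Weiss showed that the classifying space of the
$d$-dimensional cobordism category is the infinite loop space of a Thom
spectrum. We prove their theorem, for all $d$ and all tangential structures,
without quoting an $h$-principle and without delooping. The central step is
one substitution, made with an explicit trigonometric function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Fix $d\ge0$ and a Serre fibration $\theta\colon B\to BO(d)$. The cobordism
category $\cC_\theta$ of \cite{GMTW} has as objects the closed
$(d-1)$-manifolds in $\{a\}\times\R^\infty$, $a\in\R$, and as morphisms the
collared $d$-dimensional cobordisms in $[a_0,a_1]\times\R^\infty$, all with
$\theta$-structure. Let $\cC^n_\theta$ be the subcategory in which $\R^\infty$
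is replaced by $\R^n$.

Let $\T_n$ be the Thom space of the bundle of orthogonal complements over the
Grassmannian of $d$-planes in $\R^{n+1}$ with $\theta$-structure. These spaces
form the spectrum $\MT(\theta)$, indexed so that
\[
  \Omega^{\infty-1}\MT(\theta)=\colim_{n\to\infty}\Omega^n\T_n .
\]
The Pontrjagin--Thom collapse turns a cobordism in $[a_0,a_1]\times\R^n$ into
a path in $\Omega^n\T_n$. This defines a map $\alpha$ on classifying spaces,
which we recall in Section~\ref{sec:collapse}.

\begin{mthm}
For every $d$ and every $\theta$, the map
\[
  \alpha\colon B\cC_\theta\longrightarrow\Omega^{\infty-1}\MT(\theta)
\]
is a weak homotopy equivalence. So is
$\alpha\colon B\cC^n_\theta\to\Omega^n\T_n$ for each $n\geq\max(d,1)$.
\end{mthm}

The first statement is the main theorem of \cite{GMTW}, in its version with
tangential structures. For $\theta=\mathrm{id}$ it reads
$B\cC_d\simeq\Omega^{\infty-1}\MT O(d)$. The refinement to finite $n$ is also
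known \cite{Ga,Ay,GRW,RW}. Only the proof is new.

The standard proofs first replace $B\cC^n_\theta$ by a space of \emph{long
manifolds}: $d$-manifolds in $\R\times\R^n$ which are bounded in the second
factor. The difficulty is to compare this space with an $n$-fold loop space,
and it has been met in three ways. The original proof uses Phillips'
submersion theorem \cite{Ph}, obstruction theory and the sheaf theory of
\cite{MW}. The proof of Galatius and Randal-Williams \cite{GRW}, following
\cite{Ga}, deloops one coordinate at a time; each step needs a bar construction
and an analysis of path components. It is streamlined further in
\cite{Ha,SP}. Randal-Williams \cite{RW} proves that the sheaf of submanifolds is
microflexible and then quotes Gromov's $h$-principle \cite{Gr}.

We make the comparison directly. Think of a point of the loop space as
assigning to each ``observer'' $q\in\R^n$ a submanifold
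$G_q\subset\R\times\R^n$. We want a single manifold. The obvious candidate,
$\{(t,y)\mid (t,y)\in G_y\}$, may be singular, because $G_q$ moves with $q$. We
take instead
\begin{equation}\label{eq:idea}
  W=\{z\mid z\in G_{u(z)}\},
\end{equation}
where $u(z)$ is close to $z$ but has very small derivative. Such a map $u$
exists on a thin corrugated slab around the hyperplane $t=0$. A slab is all
that is needed, since it can be stretched in the $t$-direction to fill
$\R\times\R^n$. If $G_q$ does not depend on $q$, the substitution
\eqref{eq:idea} changes nothing. Thus one formula gives both surjectivity and
injectivity on homotopy groups, in all $n$ coordinates at once. This is
Lemma~\ref{lem:path} and Proposition~\ref{prop:main}, which may be read as soon
as $\cD$ and $\cL$ have been defined.

Several ingredients are borrowed. The existence of $u$ is the simplest
instance, known as the mountain path, of the holonomic approximation theorem of
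Eliashberg and Mishachev \cite{EM}. For $n=1$, Massot and Theilli\`ere
\cite{MaTh} write down an explicit mountain path, and ours is a variant of
theirs. Varying the parameter of a family slowly from point to point is the
mechanism behind microflexibility in \cite[\S5]{RW}, which is the closest
earlier work. What we add is the observation that this one example of
holonomic approximation, used through \eqref{eq:idea}, replaces the general
machinery. The passage to long manifolds (Propositions~\ref{prop:collar}
and~\ref{prop:levels}) follows \cite{GMTW}, and the zooming in
Proposition~\ref{prop:zoom} follows \cite{Ga} and \cite[Theorem~3.22]{GRW}. We
include proofs of all of these. From outside we need only the implicit function
theorem, Sard's theorem and elementary homotopy theory, including the two facts
on realization stated in Section~\ref{sec:families}.

\section{The cobordism category and its families}

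Fix $n\ge\max(d,1)$ and put $N=n+1$. Points of $\R^N=\R\times\R^n$ are written
$z=(t,y)$, and $\R^n$ is identified with $\{0\}\times\R^n$. A
\emph{$\theta$-structure} on a $d$-dimensional vector bundle is a bundle map (a
fiberwise linear isomorphism) to $\theta^*U_d$, where $U_d\to BO(d)$ is the
universal bundle. Section~\ref{sec:theta} compares this with the convention of
\cite{GMTW}.

\subsection{Families of submanifolds}\label{sec:families}

We never need a topology on a set of non-compact manifolds. As in
\cite{MW,GMTW}, we work with families instead. A function of $(x,z)$ is called
\emph{smooth in $z$} if its $z$-derivatives of all orders exist and are
continuous in $(x,z)$.

\begin{definition}
A \emph{family} over a space $X$ is a closed subset $W\subset X\times\R^N$
together with a $\theta$-structure on its fiberwise tangent bundle. We require
that near each of its points, $W$ is the zero set of an $\R^{N-d}$-valued
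function $F(x,z)$ which is smooth in $z$ and has $D_zF$ surjective. The fiber
over $x$ is denoted $W_x$.
\end{definition}

Families can be pulled back along continuous maps. They can be glued along
finite closed covers of $X$, since locally they are graphs. Below, $X$ is
always a finite complex, and $\cF(X)$ stands for a set of families, possibly
with extra data, having these two properties.

Write $|\cF|$ for the realization of the semi-simplicial set
$[k]\mapsto\cF(\Delta^k)$. If $\cF(X)$ is the set of maps from $X$ to a space
$Z$, then evaluation $|\cF|\to Z$ is a weak equivalence. A map of
semi-simplicial spaces which is a weak equivalence in each degree realizes to a
weak equivalence. For these two facts see \cite[\S1.2 and Theorem~2.2]{ERW}.

\begin{criterion}\label{crit}
Let $\cF'\subset\cF$. Suppose that for every pair of finite complexes $(X,Y)$
and every $W\in\cF(X)$ with $W|Y\in\cF'(Y)$, there is an element of
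$\cF(X\times[0,1])$ which equals $W$ over $X\times\{0\}$ and lies in $\cF'$
over $X\times\{1\}$ and over $Y\times[0,1]$. Then $|\cF'|\to|\cF|$ is a weak
equivalence.
\end{criterion}

\begin{proof}
A map $(D^k,\partial D^k)\to(|\cF|,|\cF'|)$ lands in a finite subcomplex $X$.
Put $Y=X\cap|\cF'|$. The simplices of $X$ glue to a \emph{tautological} element
of $\cF(X)$. Deform it as in the hypothesis, and restrict the deformation to
the simplices of the standard triangulation of $X\times[0,1]$. This is a
homotopy which moves $X$ into $|\cF'|$ and keeps $Y$ inside $|\cF'|$.
\end{proof}

\subsection{A model for the cobordism category}\label{sec:model}

\begin{definition}
Let $\cD(X)$ be the set of families over $X$ on which $|y|$ is bounded. For
$p\ge0$ define $\cN_p(X)\subset\cP^\perp_p(X)\subset\cP_p(X)$ as follows.
\begin{enumerate}
\item[(i)] $\cP_p(X)$ consists of the tuples $(W,a_0<\dots<a_p)$, where
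$W\in\cD(X)$ and each $a_i\colon X\to\R$ is a \emph{regular level}: a
continuous function such that $W_x$ is transverse to the hyperplane $t=a_i(x)$
for all $x$.
\item[(ii)] A tuple lies in $\cP_p^\perp(X)$ if for some $\delta>0$ each
manifold $W_x$ is a cylinder, i.e.\ is independent of $t$, over each interval
$|t-a_i(x)|<\delta$.
\item[(iii)] It lies in $\cN_p(X)$ if moreover $W_x$ and its $\theta$-structure
are independent of $t$ over $t\le a_0(x)$ and over $t\ge a_p(x)$.
\end{enumerate}
Let $\gamma\colon\cP^\perp_p\to\cN_p$ be the retraction which keeps the part of
$W$ between $a_0$ and $a_p$ and extends it by cylinders.
\end{definition}

Omitting an $a_i$ makes $\cP_\bullet$ and $\cP_\bullet^\perp$ semi-simplicial.
Omitting an $a_i$ and then applying $\gamma$ does the same for $\cN_\bullet$,
and $\gamma$ is a semi-simplicial map. We write $\|\cP_\bullet\|$ for the
realization of $[p]\mapsto|\cP_p|$, and similarly for the other two.

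In \cite[\S2.1, \S5]{GMTW}, cobordisms are topologized as collared embeddings
(with the $C^\infty$ topology) modulo diffeomorphisms, passing to the colimit
over the collar width and over $n$. So a map from $X$ to a space of cobordisms
is given locally by a continuous family of embeddings and structures, with one
collar width and one value of $n$. By the implicit function theorem,
$\cN_p(X)$ is therefore the set of maps from $X$ to the space of chains of $p$
non-identity morphisms in $\cC^n_\theta$. The identities are adjoined
disjointly, so these spaces of chains realize to $B\cC_\theta^n$. We obtain
weak equivalences
\[
  \|\cN_\bullet\|\xrightarrow{\ \simeq\ }B\cC^n_\theta,\qquad
  \colim_n\|\cN_\bullet\|\xrightarrow{\ \simeq\ }B\cC_\theta,
\]
and we use their sources as models for the classifying spaces.

\section{The Thom spectrum and its families}

\subsection{Affine planes and observers}

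Identify a point $(V,v)$ of the Thom space $\T=\T_n$, where $v\perp V$, with
the affine plane $V-v$, and identify the base point with the empty set. Then
$\T$ consists of $\emptyset$ and the affine $d$-planes in $\R^N$ with constant
$\theta$-structure. A plane tends to $\emptyset$ when its distance from the
origin tends to infinity.

\begin{definition}
Let $\cL(X)$ be the set of families $G$ over $X\times\R^n$, with fibers
$G_{x,q}$, whose local equations can be taken smooth in $(q,z)$, and for which
there exist $R,\delta>0$ with
\begin{equation}\label{eq:support}
  \dist(q,G_{x,q})\ge\delta\qquad\text{whenever }|q|\ge R.
\end{equation}
Let $\cA(X)\subset\cL(X)$ consist of the $G$ such that every $G_{x,q}$ lies in
$\T$ and $\dist(q,G_{x,q})\to\infty$, uniformly in $x$, as $|q|\to\infty$.
\end{definition}

We regard $\cD(X)$ as the subset of $\cL(X)$ consisting of the families which
are independent of $q$ and on which $|y|$ is bounded. An element $G\in\cA(X)$
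defines a map $X\to\Omega^n\T$ with adjoint $g(x,q)=G_{x,q}-q$. The maps so
obtained are exactly those for which the plane $g(x,q)$ is smooth in $q$ on the
open set where it is non-empty.

\begin{lemma}\label{lem:smooth}
The map $|\cA|\to\Omega^n\T$ is a weak equivalence.
\end{lemma}

\begin{proof}
Apply Criterion~\ref{crit} to the inclusion of $\cA(X)$ in the set of all maps
$X\to\Omega^n\T$. Given such a map $g$, let $U\subset X\times\R^n$ be the open
set where $g\ne\emptyset$. Embed the manifold of affine $d$-planes in a
euclidean space, with a smooth neighborhood retraction. By a partition of
unity, approximate the plane $g|U$ by a map into this euclidean space which is
smooth in $q$. Join the two maps by a straight line and retract. If the
approximation is fine enough, each plane turns through angles less than $\pi/2$
and its distance from $0$ changes by less than $1$. So the $\theta$-structures
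can be carried along by orthogonal projection, and the homotopy extends by
$\emptyset$ outside $U$. It ends in $\cA$, and it stays in $\cA$ over any
subcomplex where it starts there.
\end{proof}

\subsection{The collapse map}\label{sec:collapse}

Let $G\in\cL(X)$. Write $H=G_{x,q}-q$ and $r=\dist(0,H)\in[0,\infty]$, a
continuous function of $(x,q)$. The set $\{r=0\}$ is compact by
\eqref{eq:support}, and on it the function $|z|^2$ has a non-degenerate minimum
on $H$ at $0$. By the implicit function theorem and compactness, the following
holds for all small $\eps>0$: the set $\{r<2\eps\}$ is bounded, and on it $H$
has a unique point $b=b(x,q)$ nearest to $0$, which is smooth in $q$.

Fix a smooth non-increasing function $\chi_0\colon[0,\infty]\to[0,1]$ which
equals $1$ near $0$ and is positive exactly on $[0,1)$. Put
$\chi=\chi_0(r/\eps)$, and define $c(G)\colon X\to\Omega^n\T$ by
\[
  c(G)(x,q)=\begin{cases} T_bH+b/\chi&\text{if }\chi>0,\\
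  \emptyset&\text{if }\chi=0,\end{cases}
\]
with the $\theta$-structure that $H$ has at $b$. For $W\in\cD(X)$, this is the
Pontrjagin--Thom collapse onto the $\eps$-neighborhood of $W$, restricted to
the hyperplane $t=0$. Its restriction to $t=a$ is $c(W-a)$, where $W-a$ denotes
the translate of $W$ in the $t$-direction.

A point of $\|\cN_\bullet\|$ consists of a chain $(W_x,a_0(x),\dots,a_p(x))$
and barycentric coordinates $(\tau_0,\dots,\tau_p)$. The map $\alpha$ evaluates
the path of collapse maps at the corresponding time:
\begin{equation}\label{eq:alpha}
  \alpha=c(W-a),\qquad a=\textstyle\sum_i\tau_ia_i .
\end{equation}
When $\eps$ is less than the collar widths, this depends only on the part of
$W$ between $a_0$ and $a_p$, so it is compatible with faces. On a finite
subcomplex one $\eps$ and one $n$ suffice. As usual for collapse maps,
decreasing $\eps$ or increasing $n$ changes the map by a canonical homotopy,
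and $\alpha$ is assembled from these maps on a mapping telescope. We shall use
only that $\alpha$ is homotopic to \eqref{eq:alpha} on each finite subcomplex.

\begin{proposition}\label{prop:zoom}
Every $G\in\cL(X)$ can be deformed in $\cL$ to the element of $\cA(X)$ given by
$c(G)$. The inclusion $|\cA|\to|\cL|$ is a weak equivalence.
\end{proposition}

\begin{proof}
For $s\in[0,1]$ put $m=s+(1-s)\chi$, and define $G^s_{x,q}=q+H^s$ by
\[
  H^s=s^{-1}(H-b)+b/m\quad(s>0),\qquad H^0=c(G)(x,q).
\]
For $s>0$ and $\chi=0$ the formula is read as $H^s=s^{-1}H$, which does not
involve $b$. We have $H^1=H$, and $G^s$ is clearly a family over $s>0$.

Near a point with $s=0$ and $\chi>0$, let $F$ be an equation for $H$ near $b$.
Put $z'=z-b/m$. For bounded $z$ and small $s$, an equation for $H^s$ is
\[
  \int_0^1DF(b+\sigma sz')\,z'\,d\sigma=0,
\]
since the left side equals $s^{-1}F(b+sz')$ for $s>0$ and $DF(b)z'$ for $s=0$.
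It is smooth in $(q,z)$, and its $z$-derivative $DF(b+sz')$ is surjective. The
tangent plane of $H^s$ at $z$ is that of $H$ at $b+sz'$, and we give it the
same $\theta$-structure.

For $m>0$ we have
\[
  \dist(0,H^s)=r/m\ \ge\ r .
\]
Indeed, for $s,\chi>0$ we have $H^s=s^{-1}\bigl(H-(1-s/m)b\bigr)$, and the
point $(1-s/m)b$ lies on the shortest segment from $0$ to $H$; the other cases
are immediate. Near a point with $s=\chi=0$, the quotient $r/m$ tends to
infinity, so $H^s$ leaves every compact set. Hence $G^s$ is a family for all
$s\in[0,1]$. The inequality shows that it satisfies \eqref{eq:support}, and
that it stays in $\cA$ wherever $G$ lies in $\cA$. Finally $G^0\in\cA(X)$,
because $\chi=0$ for large $|q|$. Apply Criterion~\ref{crit}.
\end{proof}

\section{Proof of the main theorem}

We consider the zig-zag
\begin{equation}\label{eq:zigzag}
  \|\cN_\bullet\|\xleftarrow{\ \gamma\ }\|\cP_\bullet^\perp\|
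  \longrightarrow\|\cP_\bullet\|\longrightarrow|\cD|
  \longrightarrow|\cL|\longleftarrow|\cA|\longrightarrow\Omega^n\T ,
\end{equation}
in which the third arrow forgets the levels. The last two arrows were treated
above. We show that the other four are weak equivalences, and then identify the
composite with $\alpha$.

\begin{proposition}\label{prop:collar}
The maps
$\|\cN_\bullet\|\leftarrow\|\cP^\perp_\bullet\|\to\|\cP_\bullet\|$ are weak
equivalences.
\end{proposition}

\begin{proof}
Let $\psi\colon\R\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,\frac13]$,
$\psi=1$ on $[\frac23,\infty)$ and $\psi'>0$ in between. Given
$(W,a_0,\dots,a_p)\in\cP_p(X)$, put
\[
  \kappa_s(t)=(1-s)t+s\Bigl(a_0+\sum_{i=1}^p(a_i-a_{i-1})\,
  \psi\Bigl(\frac{t-a_{i-1}}{a_i-a_{i-1}}\Bigr)\Bigr)
\]
and $W^s=\{(t,y)\mid(\kappa_s(t),y)\in W\}$, for $s\in[0,1]$. We have
$\kappa_s(a_i)=a_i$, and the derivative $k=\kappa_s'(t)\geq0$ vanishes only
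where $\kappa_s(t)$ is one of the $a_i$. By transversality, $W^s$ is a family
with regular levels $a_i$.

If $V$ is the tangent plane of $W$ at $(\kappa_s(t),y)$, then that of $W^s$ at
$(t,y)$ is $V'=\{(\tau,v)\mid(k\tau,v)\in V\}$. The orthogonal projection
$V'\to V$ is an isomorphism. For if $(\tau,v)\in V'$ is orthogonal to $V$, then
$k\tau^2+|v|^2=0$, so $v=0$ and $k\tau=0$; and when $k=0$, transversality
forces $\tau=0$. Pull the $\theta$-structure back along this projection. The
projection is the identity when $s=0$, and also wherever $W$ is a cylinder.

This deformation starts at $W$, ends in $\cN_p$, and preserves both $\cN_p$ and
$\cP_p^\perp$. By Criterion~\ref{crit}, the inclusions of $|\cN_p|$ and
$|\cP_p^\perp|$ in $|\cP_p|$ are weak equivalences. Hence so is the retraction
$\gamma\colon|\cP^\perp_p|\to|\cN_p|$. Now realize in $p$.
\end{proof}

\begin{proposition}\label{prop:levels}
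The map $\|\cP_\bullet\|\to|\cD|$ is a weak equivalence.
\end{proposition}

\begin{proof}
For $W\in\cD(X)$ the projection $W\to X\times\R$ is proper. So the pairs
$(x,a)$ for which $W_x$ is transverse to $t=a$ form an open set. Consequently,
if $a_1,\dots,a_j$ are regular levels, then so is $\max_ia_i+\eps$ for small
$\eps>0$. Every finite subcomplex of the complex of chains of regular levels of
$W$ therefore lies in a cone, and this complex is empty or contractible.
Realizing $\cP_p(\Delta^k)$ first in $p$ and then in $k$, we find that
$\|\cP_\bullet\|$ maps by a weak equivalence to the subcomplex
$E\subset|\cD|$ of those simplices which admit a regular level.

Let $X\subset|\cD|$ be a finite subcomplex, with tautological family $W$. By
Sard's theorem and openness, $W$ has a constant regular level near each point
of $X$. So it has one over each simplex of some iterated barycentric
subdivision $X'$. Triangulate $X\times[0,1]$, cell by cell, with $X$ at one end
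and $X'$ at the other. Pulling $W$ back to the simplices gives a homotopy which
moves $X$ into $E$ and keeps $X\cap E$ inside $E$. Hence $E\to|\cD|$ is a weak
equivalence.
\end{proof}

We come to the central step.

\begin{lemma}\label{lem:path}
For every $\eps>0$ there are a number $\eta>0$ and smooth maps
$h\colon\R^n\to\R$ and $u\colon\R^N\to\R^n$ such that on the slab
$\Sigma=\{(t,y)\mid|t-h(y)|\le\eta\}$ we have
\[
  |u(z)-z|\le\eps\qquad\text{and}\qquad\|Du(z)\|\le\eps .
\]
In particular $|t|\le\eps$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $K\ge\max(2,7n/\eps)$ and $t_0=Kt$. For $j=1,\dots,n$ define in turn
\begin{align*}
  \lambda_j&=K\sup|dt_{j-1}|,\\
  t_j&=K\,(t_{j-1}-\cos\lambda_jy_j),\\
  u_j&=y_j+\lambda_j^{-1}\sin(\lambda_jy_j)\,(\cos\lambda_jy_j-2t_{j-1}).
\end{align*}
Each $t_j$ is $K^{j+1}t$ plus a finite sum of cosines in $y$. So
$K\le\lambda_j<\infty$, and $\Sigma=\{|t_n|\le2\}$ is a slab of the required
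form. On $\Sigma$ all $|t_j|\le2$, by downward induction from
$|t_{j-1}|\le1+|t_j|/K$. Hence $|t|\le2/K$ and $|u_j-y_j|\le5/K$ there.
Differentiating, and using $1-\sin^2=\cos^2$, we get
\[
  du_j=-2K^{-1}t_j\cos(\lambda_jy_j)\,dy_j
       -2\lambda_j^{-1}\sin(\lambda_jy_j)\,dt_{j-1}.
\]
Thus $|du_j|\le4/K+2/K$ on $\Sigma$, and $u=(u_1,\dots,u_n)$ has both
properties.
\end{proof}

\begin{proposition}\label{prop:main}
The inclusion $|\cD|\to|\cL|$ is a weak equivalence.
\end{proposition}

\begin{proof}
We verify Criterion~\ref{crit}. Let $G\in\cL(X)$ with $G|Y\in\cD(Y)$. Choose
$R$ and $\delta\le1$ as in \eqref{eq:support}, with $R$ so large that $|y|\le R$
on $G|Y$. We omit $x$ from the notation.

Let $F(q,z)$ be a local equation for $G$. At each point of $G$ there is a
unique linear map $S\colon\R^n\to(T_zG_q)^\perp$ with
\[
  D_qF=D_zF\circ S .
\]
It does not depend on $F$, since $-S$ is the normal velocity of $G_q$ as $q$
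varies. It is continuous on $G$ and vanishes over $Y$. By compactness there is
an $\eps\in(0,\delta/8]$ such that $\eps\|S\|<1$ at all points of $G$ with
$|q|,|z|\le R+2$. Take $h,\eta,u$ from Lemma~\ref{lem:path} for this $\eps$.

To stay in this compact region and inside the slab, we use the maps
\[
  \rho(y)=\frac{y}{\sqrt{1+|y|^2/(R+1)^2}},\qquad
  e(t,y)=\bigl(h(\rho(y))+\eta\tanh t,\ \rho(y)\bigr).
\]
The map $\rho$ shrinks $\R^n$ radially onto the open ball of radius $R+1$, and
$D\rho$ is symmetric with eigenvalues in $(0,1]$. The map $e$ takes values in
$\Sigma$. Hence $|e(z)|$ and $|u(e(z))|$ are at most $R+2$, and
\begin{equation}\label{eq:near}
  |e(z)-\rho(q)|\le|z-q|+\eps,\qquad|u(e(z))-e(z)|\le\eps .
\end{equation}
Choose $R'$ such that $|\rho(q)|\ge R+\frac12$ whenever $|q|\ge R'$.

The deformation, for $s\in[0,2]$, is
\[
  G^s_q=\{z\in\R^N\mid w_s\in G_{v_s}\},
\]
where $w_s$ and $v_s$ are the following functions of $(q,z)$:
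\[
\begin{array}{lll}
  w_s=(1-s)z+s\,e(z),\quad & v_s=(1-s)q+s\,\rho(q) & \text{for }0\le s\le1,\\[3pt]
  w_s=e(z), & v_s=(2-s)\rho(q)+(s-1)\,u(e(z))\quad & \text{for }1\le s\le2.
\end{array}
\]
The first half squeezes $\R^N$ into the slab, and the second half performs the
substitution \eqref{eq:idea}. There are three things to check.

\emph{$G^s$ is a family.} It is closed, and it has the local equation
$F(v_s,w_s)=0$, which is smooth in $(q,z)$. At a point of $G^s$ the
$z$-derivative of this equation is $D_zF\circ\Phi$, where
\[
  \Phi=\begin{cases}(1-s)\,\mathrm{id}+s\,De&\text{for }s\le1,\\
  \bigl(\mathrm{id}+(s-1)\,S\circ Du\bigr)\circ De&\text{for }s\ge1.\end{cases}
\]
For $s\le1$, $\Phi$ is block triangular with positive definite diagonal blocks,
so it is invertible. In particular $De$ is invertible. For $s\ge1$ we have
$|v_s|,|w_s|\le R+2$ and $w_s\in\Sigma$, so $\|S\circ Du\|<1$ and $\Phi$ is
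again invertible. Thus the equation has surjective $z$-derivative, and $\Phi$
maps $T_zG^s_q$ isomorphically onto $T_{w_s}G_{v_s}$. We pull back the
$\theta$-structure along $\Phi$. Then $G^0=G$.

\emph{$G^s$ satisfies \eqref{eq:support}, with constants $R'$ and $\eps$.} Let
$|q|\ge R'$ and $|z-q|<\eps$. By \eqref{eq:near},
$|w_s-v_s|<2\eps<\delta$ for all $s$. Also $|v_s|\ge R$: for $s\le1$ because
$|v_s|\ge|\rho(q)|$, and for $s\ge1$ because $|v_s-\rho(q)|<3\eps<\frac12$. So
$w_s\notin G_{v_s}$ by \eqref{eq:support}, that is, $z\notin G^s_q$.

\emph{$G^s$ lies in $\cD$ at $s=2$, and over $Y$.} For $s=2$ neither $w_s$ nor
$v_s$ involves $q$, so $G^2$ and its structure are independent of $q$. If
$|y|\ge R'$, then $|w_2-v_2|\le\eps<\delta$ and
$|v_2|\ge|\rho(y)|-\eps\ge R$, so $(t,y)\notin G^2$. Hence $G^2\in\cD(X)$. Over
$Y$, the family $G$ is independent of $q$ and $S=0$, so $G^s$ and its structure
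are independent of $q$ for every $s$. The $\R^n$-component of $w_s$ has norm at
least $|\rho(y)|$, so $(t,y)\in G^s|Y$ implies $|\rho(y)|\le R$ and hence
$|y|<R'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
All arrows in \eqref{eq:zigzag} are weak equivalences, and all the spaces but
the last are CW complexes. Inverting $|\cA|\to|\cL|$ gives a weak equivalence
$\beta\colon\|\cP^\perp_\bullet\|\to\Omega^n\T$.

Let $Z\subset\|\cP_\bullet^\perp\|$ be a finite subcomplex. It carries a
tautological family $W\in\cD(Z)$ and the function $a=\sum\tau_ia_i$. Apply the
deformation of Proposition~\ref{prop:zoom} to the tautological family on a
finite subcomplex of $|\cD|$ containing the image of $Z$. It shows that
$\beta|Z$ is homotopic to $c(W)$. By \eqref{eq:alpha}, $\alpha\gamma|Z$ is
homotopic to $c(W-a)$. These two maps are joined by the homotopy $c(W-sa)$,
$s\in[0,1]$. So $\alpha\gamma$ and $\beta$ are homotopic on every finite
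subcomplex. The target is a loop space, so its fundamental groups act trivially
on its homotopy groups, and the paths traced out by base points do not matter.
Hence $\alpha\gamma$ and $\beta$ induce the same maps on $\pi_0$ and on all
homotopy groups. Therefore $\alpha\colon B\cC^n_\theta\to\Omega^n\T_n$ is a weak
equivalence.

Finally, \eqref{eq:zigzag} commutes strictly with passage from $n$ to $n+1$. On
$\cL$, send $G$ to the family with fiber $G_q\times\{0\}\subset\R^{N+1}$ over
$(q,q')\in\R^n\times\R$. This preserves \eqref{eq:support}. On $\cD$ it is the
usual inclusion. On $\cA$ it replaces $g(q)$ by $g(q)\times\{-q'\}$, which is
the map $\Omega^n\T_n\to\Omega^{n+1}\T_{n+1}$ given by the structure map of
$\MT(\theta)$. The colimit of \eqref{eq:zigzag} is thus a zig-zag of weak
equivalences from $B\cC_\theta$ to $\Omega^{\infty-1}\MT(\theta)$. Every finite
subcomplex lies in a finite stage, so the preceding paragraph applies to the
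colimit as well.
\end{proof}

\section{Tangential structures}\label{sec:theta}

We have carried $\theta$-structures along as bundle maps, following
\cite{GRW}. In \cite[\S5]{GMTW} a $\theta$-structure on an embedded manifold
$W$ is instead a lift to $B$ of the Gauss map $W\to BO(d)$. We recall why the
two conventions give the same theorem.

For a $d$-dimensional vector bundle $V$ over a finite complex, consider the
Serre fibration between spaces of bundle maps
\[
  \Bun(V,\theta^*U_d)\longrightarrow\Bun(V,U_d).
\]
Its base is the space of fiberwise linear injections $V\to\R^\infty$. This is
weakly contractible, because the Stiefel manifold of $d$-frames in $\R^\infty$
is. So each fiber includes into the total space by a weak equivalence. For
$V=TW$, the fiber over the tautological bundle map is the space of lifts of the
Gauss map.

In either convention, forgetting the structures is a Serre fibration from the
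space of chains of $p$ cobordisms to the space of chains without structure. We
have just seen that passing from lifts to bundle maps is a weak equivalence on
fibers. It is therefore a weak equivalence on nerves, and so on classifying
spaces. The same argument, with $V$ a single $d$-plane, compares the two
Grassmannians of planes with structure, and hence their Thom spaces. We gave
$\T$ the topology in which the sets $\{|v|>\text{const}\}$ form a neighborhood
base at $\emptyset$. The identity map to $\T$ from the Thom space with its
quotient topology is a homotopy equivalence, with inverse
$v\mapsto v/\chi_0(|v|)$. All these comparison maps commute with the structure
maps of the spectra and with $\alpha$. The Main Theorem therefore holds with
the definitions of \cite{GMTW}.

\end{document}
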